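\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathbf m}
\newcommand{\bb}{\mathbf b}
\newcommand{\dd}{\mathbf d}
\newcommand{\ep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\example}{\medskip\noindent{\it Example.}\quad}

\begin{document}

\title[Bosonic formulas in finite volume]
{Bosonic formulas for $(k,l)$--admissible partitions in finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bosonic formula for $(k,l)$--admissible partitions with parts less than $N$
is proved for all $k$, $l$ and $N$. Each extremal point of the underlying
polytope contributes either zero or one explicit product, and the number of
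non-zero contributions has order $N^{2l-2}$. Under generic boundary conditions
at both ends, the points which contribute are exactly the simple vertices.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $k\ge1$ and $l\ge2$. A partition
$\lambda_1\ge\dots\ge\lambda_n\ge0$ is $(k,l)$--admissible when
$\lambda_i-\lambda_{i+k}\ge l$ for $1\le i\le n-k$. If $x_i$ is the
multiplicity of the part $i$, the condition reads
\[
x_i+x_{i+1}+\dots+x_{i+l-1}\le k\qquad(i\ge0).
\]
The admissible partitions with parts less than $N$ are thus the integer points
of a polytope in $\mathbb R^N$. A bosonic formula writes their generating
polynomial as a sum of products attached to vertices of this polytope.

The polytope has exponentially many vertices. Feigin, Jimbo, Loktev, Miwa and
Mukhin \cite{FJLMM} found that most of them drop out in the limit
$N\to\infty$, and evaluated the rest. They left the case of finite $N$ open.
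In \cite{Add} they refined the formula by $l-1$ colors, and related it to
Primc's bases \cite{Pr} and to the Weyl--Kac formula for
$\widehat{\mathfrak{sl}}_l$. Makhlin \cite{Ma} gave another proof, based on
Brion's theorem \cite{Br}: for $N=\infty$ the non-simple vertices contribute
zero. For $l=2$ and finite $N$, a sum over simple vertices, with a boundary
condition at each end, had already been obtained by Feigin and Loktev
\cite{FL}. For a different finite formula with $l=2$, in terms of
$q$-multinomial coefficients, see \cite{W}. We know of no earlier
determination of the contributions for finite $N$ and $l\ge3$.

Here we determine the contribution of every vertex, for all $l$ and $N$, with
the colored weights of \cite{Add} (Theorem \ref{main}). In the variables $q,z$
of \cite{FJLMM}, a non-zero contribution has the form
\begin{equation}\label{shape}
\pm q^\alpha z^\beta\,
\frac{\prod_{a<a'}(1-q^{|n_a-n_{a'}|})\prod_a(1-q^{g+L-1-n_a}z)}
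{(q^gz)_L\prod_a(q)_{g_a}(q)_{n_a}} .
\end{equation}
Here $(u)_n=\prod_{i=0}^{n-1}(1-q^iu)$, the index $a$ takes $l-1$ values,
$g=\sum g_a$ and $L=N+\binom l2-\sum(g_a+n_a)$. The terms of \cite{FJLMM} are
those with $\{n_a\}=\{0,\dots,l-2\}$. The others disappear as $N\to\infty$, and
some of them come from non-simple vertices. There are $O(N^{2l-2})$ terms, and
for the colored weights no bosonic formula has a smaller order of growth. We
also allow a boundary condition at the right end (Theorem \ref{two}), which
extends the result of \cite{FL} to every $l$.

Our proof does not use the $q$-difference equation. We encode a configuration
by $l$ disjoint paths on a cylinder and apply the
Lindstr\"om--Gessel--Viennot involution. Its use on a cylinder is due to Gessel
and Krattenthaler \cite{GK}, who obtained sums of determinants of $q$-binomial
coefficients in this way. The related description of configurations by affine
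Gelfand--Tsetlin patterns appears in \cite{FM}. We then sum over the position
of the end points. The resulting terms are collected by a Vandermonde
determinant and by determinants of zeros and ones. The involution preserves
the multiset of horizontal steps, and this multiset determines the
configuration. For this reason the computation can be done one vertex at a
time.

Section \ref{s2} contains the definitions and the main result. The paths are
introduced in Section \ref{s3}, and the cancellation is proved in Section
\ref{s4}. In Section \ref{s5} we count the terms, recover the theorem of
\cite{FJLMM}, and show that the hypothesis on the weights is necessary. Section
\ref{s6} treats conditions at both ends.

\section{Characters of configurations of finite length}\label{s2}

\subsection{The characters}
Throughout, $N\ge1$, $r=l-1$ and $K=k+l$. We put $\delta(*)=1$ if $*$ is true
and $\delta(*)=0$ otherwise. The left boundary condition and the level are
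recorded in one integer vector
\[
\bb=(b_0,\dots,b_r),\qquad 0\le b_0\le\dots\le b_r=k,
\]
where $k=0$ is allowed. For $x=(x_0,\dots,x_{N-1})\in\Z^N$ put
$s_i=x_0+\dots+x_i$, and put $s_{a-l}=b_a-k$ for $0\le a\le r$. We call $x$ a
\emph{configuration} if
\begin{equation}\label{conf}
s_{i-1}\le s_i\le s_{i-l}+k\qquad(0\le i\le N-1).
\end{equation}
These are the admissible sequences with $x_0+\dots+x_a\le b_a$. Note that
\begin{equation}\label{mono}
s_{i+r}-k\le s_{i-1}\le s_i\qquad(0\le i\le N-1-r).
\end{equation}

Let $y_0,\dots,y_{r-1},Q$ be independent variables, with $\deg y_i=1$ and
$\deg Q=0$. Define $y_i$ for all $i\in\Z$ by $y_{i+r}=Qy_i$. The
\emph{character} is the sum over all configurations
\[
\chi^{(N)}_\bb=\sum_xy^x,\qquad y^x=\prod_{i=0}^{N-1}y_i^{x_i}.
\]
The character of \cite{FJLMM} is the \emph{two-variable case} $y_i=q^iz$,
$Q=q^r$.

We also use independent variables $X_0,\dots,X_{N-1}$. The monomial
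$X^s=\prod X_i^{s_i}$ becomes $y^x$ under the specialization
\begin{equation}\label{sp}
X_i=y_i/y_{i+1}\quad(0\le i\le N-2),\qquad X_{N-1}=y_{N-1}.
\end{equation}
Call $(1-W^{\pm1})^{-1}$ a \emph{regular factor} if $W$ is a non-empty product
of distinct $X_i$. In the two-variable case $W$ becomes $q^{-n}$ with $n>0$, or
$q^nz$ with $n\ge0$. Hence regular factors stay finite under \eqref{sp}, and in
the two-variable case they are power series in $q,z$.

\subsection{Extremal configurations and their contributions}
We recall the expansion of \cite{FJLMM}. Let $M=C_0\cdots C_{N-1}$ be a
monomial in two non-commuting letters $A,B$. Define the \emph{extremal
configuration} $x(M)$ by
\[
s_i=s_{i-1}\ \text{ if }C_i=A,\qquad s_i=s_{i-l}+k\ \text{ if }C_i=B.
\]
It satisfies \eqref{conf}. We regard its entries as linear forms in $\bb$.
Call $i-1$ the parent of $i$ in the first case, and $i-l$ in the second. Let
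$W_i$ be the product of $X_i$ and of the $X_j$ for all descendants $j$ of $i$.
Summing geometric progressions over $s_{N-1},\dots,s_0$ in turn, we get
\begin{equation}\label{AB}
\sum_xX^s=\sum_MX^{s(M)}\prod_{C_i=A}\frac1{1-W_i}\prod_{C_i=B}\frac1{1-W_i^{-1}}.
\end{equation}
Under \eqref{sp} the term of $M$ becomes the expression denoted by
$Mv_{\rm ini}$ in \cite{FJLMM,Add}. The \emph{contribution} of an extremal
configuration $x$ is
\[
\Phi(x)=\sum_{M:\,x(M)=x}Mv_{\rm ini}.
\]
When $0<b_0<\dots<b_r$, this is the term of the vertex $x$ in Brion's formula,
which is recalled in Section \ref{s6}.

\subsection{Main result}
Let $\m=(m_0,\dots,m_r)\in\Z^l$ satisfy $\sum m_a=N-1$. Let $p$ be the least
index at which $m_a$ is minimal, and put $e_a=N-1+r-rm_a$. A \emph{datum} is a
pair $(\m,\gamma)$, where $\gamma=(\gamma_a)_{a\ne p}$ consists of integers with
$a\le\gamma_a\le e_a$. The datum is \emph{good} if the $r$ arithmetic
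progressions
\[
I_a=\{\gamma_a+rj;\ m_p+\delta(a<p)\le j\le m_a\}\qquad(a\ne p)
\]
are pairwise disjoint.

Put $t_a=y_{\gamma_a}$ for $a\ne p$. Define $t_p$, a monomial of degree $0$, by
$t_0t_1\cdots t_r=\Omega$, where $\Omega=y_1\cdots y_r$. Put $u_a=Q^{m_a}t_a$
and
\begin{align}
R&=y_1\cdots y_{N-1}\prod_{a=0}^rQ^{-m_a(m_a-1)/2}\,t_a^{-m_a},\notag\\
G(\m,\gamma)&=\frac{(-1)^{r(N-1)}R^K}{y_1\cdots y_{N-1}}
\prod_{a=0}^r\Bigl(\frac{y_a}{t_a}\Bigr)^{b_a+a},\notag\\
F(\m,\gamma)&=G(\m,\gamma)\,
\frac{\prod_{0\le a<a'\le r}(u_{a'}-u_a)}
{\prod_{j=1}^ry_{N-1+j}^{\,j}\ \prod_{a=0}^r\prod'_{a\le i\le e_a}(1-t_a/y_i)}.
\label{F}
\end{align}
The prime means that the factor $i=\gamma_a$ is omitted when $a\ne p$.

\begin{thm}\label{main}
Let $l\ge2$ and $N\ge1$.

{\rm(i)} For every $\bb$,
\[
\chi^{(N)}_\bb=\sum_{(\m,\gamma)\ \rm good}F(\m,\gamma).
\]

{\rm(ii)} There is an injection $(\m,\gamma)\mapsto x(\m,\gamma)$ from good data
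to extremal configurations such that $\Phi(x(\m,\gamma))=F(\m,\gamma)\ne0$.
Every other extremal configuration has contribution zero.

{\rm(iii)} There are at most $l!\,N^{2r}$ good data. Suppose that
$\chi^{(N)}_\bb=\sum_{j=1}^Jf_j\prod_aP_{j,a}^{b_a}$ for all $\bb$, where $f_j$
and $P_{j,a}\ne0$ are rational functions of $y_0,\dots,y_{r-1},Q$ independent of
$\bb$. Then $J\ge\lfloor N/(4rl)\rfloor^{2r}$.
\end{thm}

The configuration $x(\m,\gamma)$ is described at the end of Section \ref{s4}.
Parts (i) and (ii) remain true in the two-variable case. There \eqref{F} takes
the form \eqref{shape}, with $g_a=\gamma_a-a$ and $n_a=e_a-\gamma_a$ for
$a\ne p$. We do not claim the lower bound on $J$ in that case, since different
vertices may then have the same weight.

\example For $l=2$ every datum is good. In the two-variable case put
\[
H_{g,n}=\frac{(-1)^gq^{kg^2+g(3g-1)/2+(k+1)n(N-n)+n}\,z^{(k+1)(g+n)}(1-q^{N-2n}z)}
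{(q)_g(q)_n(q^gz)_{N+1-g-n}}.
\]
Summing over $g,n\ge0$, we obtain a form of the result of \cite{FL}:
\[
\chi^{(N)}_\bb=\sum_{2(g+n)\le N}q^{-b_0g}H_{g,n}
-\sum_{2(g+n)\le N-1}q^{(b_0+2)g}z^{b_0+1}H_{g,n}.
\]

\example For $l=3$ and $N=4$ there are $14$ extremal configurations and $13$
good data. The configuration which drops out is $(0,b_1,k-b_1,0)$. The vertex
$(0,0,k,0)$ is not simple, but it survives. It corresponds to $\m=(1,2,0)$,
$\gamma=(0,1)$, and contributes
\[
\frac{y_2^k}{(1-y_2^{-1})(1-y_0/y_2)(1-y_1/y_0)(1-y_1)}.
\]

\section{Paths on a cylinder}\label{s3}

\subsection{Systems of paths}
A \emph{path} in $\Z^2$ consists of horizontal steps $(i,h)\to(i+1,h)$ and down
steps $(i,h)\to(i,h-1)$. We call $i$ the column and $h$ the height. Put
$T=(r,K)$; the \emph{cylinder} is $\Z^2/\Z T$. Both coordinates of $T$ are
positive, so a path never visits a point of the cylinder twice.

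Fix integers $0=\ep_0\le\ep_1\le\dots\le\ep_r<K$. For Theorem \ref{main} they
will all be zero. For $\nu\in\Z$ and $0\le a,j\le r$ put
\[
\beta_a=b_a+a,\qquad S_a=(a,\beta_a),\qquad E_j=(N-1+j,\ \nu+\ep_j).
\]
Let $\pi$ be a permutation of $\{0,\dots,r\}$ and let $\sum m_a=N-1$. A
\emph{system of type} $(\m,\pi)$ is a collection of $l$ paths, where path $a$
goes from $S_a$ to $E_{\pi(a)}-m_aT$. This path ends in the column
\[
e_a(\pi)=N-1+\pi(a)-rm_a.
\]
We consider only types with $e_a(\pi)\ge a$ for all $a$. The condition
$\sum m_a=N-1$ says that the system has $N-1$ horizontal steps in all, so there
are finitely many types. The \emph{sign} of the system is
$(-1)^{r(N-1)}\sgn\pi$. The system is \emph{disjoint} if no two of its paths
meet on the cylinder.

\begin{lem}\label{bij}
Disjoint systems have sign $+1$. They are in bijection with the configurations
such that $s_{N-1}=\nu-N+1$ and
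\begin{equation}\label{right}
s_{N-1}+\ep_j-j\le s_{N-1+j-l}+k\qquad(1\le j\le r).
\end{equation}
The horizontal steps of the system attached to $x$ start at the points
$(i,s_i+i)$, $0\le i\le N-2$, modulo $T$. If all $\ep_j=0$, then \eqref{right}
holds for every configuration.
\end{lem}

\begin{proof}
Put $S_{a+nl}=S_a+nT$ and $E_{j+nl}=E_j+nT$. Both sequences increase weakly in
both coordinates. The translates of a disjoint system are disjoint paths in the
plane, going from $S_i$ to $E_{f(i)}$, where $f:\Z\to\Z$ is a bijection and
$f(a)=\pi(a)-lm_a$ for $0\le a\le r$.

Suppose $i<i'$ and $f(i)>f(i')$. In its first column the path from $S_{i'}$ lies
above the path from $S_i$. It then stays above in all its columns, which is
impossible in the last one. So $f$ is increasing, and therefore a translation.
Summing $f(a)-a$ over $0\le a\le r$ gives $f(i)=i-N+1$. This determines the type:
\[
a+lm_a=N-1+\pi(a).
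\]
The permutation $\pi$ is the $(N-1)$-st power of an $l$-cycle, so the sign is
$+1$.

Take any system of this type. Path $a$ has $m_a$ horizontal steps. For
$0\le n<m_a$, let $\sigma_{a+nl}-nK$ be the height of the step which leaves the
column $a+n$. Put also $\sigma_{a-l}=\beta_a-K$ and $\sigma_{N-1+j}=\nu+\ep_j$.
The part of path $a$ in the column $a+n$, translated by $nT$, is
\[
V_i=\{i\}\times[\sigma_i,\ \sigma_{i-l}+K],\qquad i=a+nl.
\]
Here $i$ runs through $0,\dots,N-1+r$, and systems of this type correspond to
sequences with $\sigma_i\le\sigma_{i-l}+K$ for these $i$.

The top of $V_{i+r}-T$ is $(i,\sigma_{i-1})$. So the system is disjoint if
$\sigma_{i-1}<\sigma_i$ for $0\le i\le N-1$. Conversely, suppose it is disjoint,
and argue by induction on $i$. We have $\sigma_{i-1}<\sigma_{i-l}+K$. For $i=0$
this says $-1<\beta_0$, and for $i>0$ it follows from
$\sigma_{i-1}\le\sigma_{i-1-l}+K$ and $\sigma_{i-1-l}<\sigma_{i-l}$. Thus the top
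of $V_{i+r}-T$ is lower than the top of $V_i$. Since the two segments are
disjoint, $\sigma_{i-1}<\sigma_i$.

On putting $s_i=\sigma_i-i$ for $i\le N-1$, these inequalities become
\eqref{conf} and \eqref{right}. The last assertion follows from
$s_{N-1}\le s_{N-1-l}+k\le s_{N-1+j-l}+k$.
\end{proof}

\subsection{Weights}
Consider a horizontal step starting at $(\rho+nr,h)$, where $0\le\rho<r$. We say
that it has \emph{color} $\rho$ and \emph{reduced height} $h-nK$. Both are
invariant under $T$.

The number of steps of each color is the same for all types. Indeed, the total
is $N-1$, and the difference between two consecutive colors is determined by
the columns of the $S_a$ and $E_j$ modulo $r$. Hence for each type we can label
the horizontal steps by $0,\dots,N-2$ so that step $i$ has color $i\bmod r$. Fix
such labelings. If step $i$ of a system $\omega$ has reduced height $\eta_i$, put
\[
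X(\omega)=X_{N-1}^\nu\prod_{i=0}^{N-2}X_i^{\eta_i}.
\]
For the type in Lemma \ref{bij} we use the labeling given there. The system
attached to $x$ then has $X(\omega)=ZX^s$, where
\[
Z=X_{N-1}^{N-1}\prod_{i=0}^{N-2}X_i^{\,i-K\lfloor i/r\rfloor}.
\]

\begin{lem}\label{weight}
Under \eqref{sp}, the ratio $X(\omega)/Z$ for a system of type $(\m,\pi)$ becomes
\[
(y_1\cdots y_{N-1})^{K-1}\,\Omega^{-\nu}
\prod_{a=0}^r y_a^{\beta_a}\,y_{N-1+a}^{-\ep_a}\,
Q^{m_a\ep_{\pi(a)}-Km_a(m_a-1)/2}\prod_{\text{\rm down steps}}y_i^{-1},
\]
where $i$ is the column of the down step.
\end{lem}

\begin{proof}
Put $w_i=y_i/y_{i+1}$, so that $w_{i+r}=w_i$. Define $\varphi(0)=1$ and
$\varphi(i+1)=\varphi(i)w_i^{\lfloor i/r\rfloor}$. Then $\varphi(i)=1$ for
$0\le i\le r$, and $\varphi(i+r)=\varphi(i)y_0/y_i$. Put
$U(i,h)=y_i^h\varphi(i)^K$.

For a horizontal step leaving the column $i$, the ratio
$U(\text{start})/U(\text{end})$ is $w_i$ raised to the reduced height. For a down
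step it is $y_i$. Therefore
\[
X(\omega)=y_{N-1}^\nu\prod_a\frac{U(S_a)}{U(E_{\pi(a)}-m_aT)}
\prod_{\text{down steps}}y_i^{-1}.
\]
For a point $E$ of height $h$ we have $U(E+T)=Q^{h+K}y_0^KU(E)$, whence
\[
U(E-nT)=U(E)\,y_0^{-nK}Q^{-nh+Kn(n-1)/2}\qquad(n\in\Z).
\]
It remains to substitute
\[
\prod_{j=1}^ry_{N-1+j}=Q^{N-1}\Omega,\quad
\prod_{j=1}^r\varphi(N-1+j)=\frac{y_0^{N-1}}{y_1\cdots y_{N-1}},\quad
Z=\frac{y_1\cdots y_{N-1}}{\varphi(N-1)^K}.\qedhere
\]
\end{proof}

\subsection{The involution}
Let $\mathfrak S$ be the group of permutations of $X_0,\dots,X_{N-2}$ which
preserve the index modulo $r$. Write $\Sym$ for the sum of all images under
$\mathfrak S$. The specialization \eqref{sp} is $\mathfrak S$-invariant, so it
turns $\Sym$ into multiplication by $|\mathfrak S|$.

\begin{lem}\label{LGV}
For fixed $\nu$,
\[
\sum_\omega\sgn(\omega)\Sym X(\omega)=\sum_x\Sym(ZX^s).
\]
The left sum is over all systems, and the right sum is over the configurations
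of Lemma \ref{bij}.
\end{lem}

\begin{proof}
Fix a total order on the points of the cylinder. In a system which is not
disjoint, take the first point lying on two or more paths. Take the two paths
through it with the smallest indices, and exchange their parts after this
point. Lift the new paths to the plane, starting from the points $S_a$.

This operation preserves the multisets of points and of steps on the cylinder.
So it is an involution, and it preserves $\sum m_a$ and $\Sym X(\omega)$. It
multiplies $\pi$ by a transposition. Hence only the disjoint systems remain in
the sum.
\end{proof}

\section{The cancellation}\label{s4}

\subsection{Summation within one type}\label{s41}
For a type $(\m,\pi)$ put
\[
D_a=\beta_a+Km_a-\ep_{\pi(a)},
\]
and let $p$ be the least index at which $D_a$ is minimal. If all $\ep_j=0$, this
is the index $p$ of Section \ref{s2}, because $0\le\beta_0<\dots<\beta_r<K$. Path
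$a$ has $D_a-\nu$ down steps, so systems of this type exist exactly when
$\nu\le D_p$.

A \emph{triple} $(\m,\pi,\gamma)$ is a type together with integers $\gamma_a$,
$a\ne p$, such that $a\le\gamma_a\le e_a(\pi)$. Its \emph{extremal system}
$\omega(\m,\pi,\gamma)$ is defined as follows: $\nu=D_p$, path $p$ is horizontal,
and path $a\ne p$ makes all its down steps in the column $\gamma_a$. With $t_a$,
$u_a$ and $G$ defined as before, put
\begin{equation}\label{Fpi}
F(\m,\pi,\gamma)=\sgn\pi\cdot G(\m,\gamma)\prod_{a=0}^r
\frac{(u_a/y_{N-1+\pi(a)})^{\ep_{\pi(a)}}}{\prod'_{a\le i\le e_a(\pi)}(1-t_a/y_i)}.
\end{equation}

\begin{lem}\label{type}
As a Laurent series in $X_{N-1}^{-1}$, the sum of $X(\omega)$ over all $\nu$ and
all systems of type $(\m,\pi)$ equals
\[
\sum_\gamma c(\m,\pi,\gamma)\,X(\omega(\m,\pi,\gamma)).
\]
Here $c(\m,\pi,\gamma)$ is a product of regular factors depending only on
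$\m,\pi,p,\gamma$. The term of $\gamma$, multiplied by the sign and divided by
$Z$, becomes $F(\m,\pi,\gamma)$ under \eqref{sp}.
\end{lem}

\begin{proof}
For $a\le i\le e_a(\pi)$, let $Y_{a,i}$ be the product of the $X_j^{-1}$ over the
horizontal steps $j$ of path $a$ to the right of the column $i$. A down step in
the column $i$ lowers exactly these steps by one. Put $\nu=D_p-v$. Up to a
monomial independent of $v$, the sum for given $v\ge0$ is
\[
X_{N-1}^{-v}\prod_ah_{D_a-D_p+v}(Y_{a,a},\dots,Y_{a,e_a(\pi)}),
\]
where $h_n$ is the complete symmetric polynomial. For $a\ne p$ use
\[
h_n(Y)=\sum_\gamma Y_\gamma^n\prod_{i\ne\gamma}(1-Y_i/Y_\gamma)^{-1}\qquad(n\ge0).
\]
Then sum over $v$ by $\sum_vh_v(Y)t^v=\prod_i(1-tY_i)^{-1}$. This gives the stated
expansion, with
\[
c(\m,\pi,\gamma)^{-1}=\prod_{a\ne p}\prod_{i\ne\gamma_a}
\Bigl(1-\frac{Y_{a,i}}{Y_{a,\gamma_a}}\Bigr)\cdot
\prod_i\Bigl(1-\frac{Y_{p,i}}{X_{N-1}}\prod_{a\ne p}Y_{a,\gamma_a}\Bigr).
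\]

Under \eqref{sp} we have $Y_{a,i}=y_{e_a(\pi)}/y_i$, and
$\prod_ay_{e_a(\pi)}=y_{N-1}\Omega$. So we obtain the denominator of \eqref{Fpi}.
The numerator follows from Lemma \ref{weight}, since
$\Omega^{-D_p}\prod_{a\ne p}t_a^{D_p-D_a}=\prod_at_a^{-D_a}$.
\end{proof}

Summing Lemma \ref{LGV} over $\nu$, we get an identity of rational functions,
\begin{equation}\label{master}
\sum_x\Sym(ZX^s)=\sum_{(\m,\pi,\gamma)}(-1)^{r(N-1)}\sgn\pi\cdot
\Sym\bigl(c(\m,\pi,\gamma)X(\omega(\m,\pi,\gamma))\bigr).
\end{equation}
Here $x$ runs over the configurations satisfying \eqref{right}. After
specialization it reads
\begin{equation}\label{raw}
\sum_xy^x=\sum_{(\m,\pi,\gamma)}F(\m,\pi,\gamma).
\end{equation}
The non-negative integers $e_a(\pi)-a$ add up to $N-1$. Hence there are at most
$l!\,N^r$ types and at most $l!\,N^{2r}$ triples.

\subsection{Two determinants}
From here to the end of Section \ref{s5} we take all $\ep_j=0$. For any $\m$ we
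have $N-1\ge lm_p+p$. Treating $m_p\ge0$ and $m_p<0$ separately, we find
\begin{equation}\label{pend}
p+rm_p\le N-1.
\end{equation}
In particular $e_p(\pi)\ge p$ for every $\pi$.

\begin{lem}\label{vdm}
For every datum, $F(\m,\gamma)=\sum_\pi F(\m,\pi,\gamma)$. The sum is over the
$\pi$ for which $(\m,\pi,\gamma)$ is a triple.
\end{lem}

\begin{proof}
Put $f_j(u)=\prod_{i=j+1}^r(1-u/y_{N-1+i})$. If $(\m,\pi,\gamma)$ is a triple, then
\[
\frac1{\prod'_{a\le i\le e_a(\pi)}(1-t_a/y_i)}
=\frac{f_{\pi(a)}(u_a)}{\prod'_{a\le i\le e_a}(1-t_a/y_i)}.
\]
If it is not, then $\gamma_a>e_a(\pi)$ for some $a\ne p$, and $f_{\pi(a)}(u_a)=0$.
So we may sum over all $\pi$. As $f_j$ has degree $r-j$,
\[
\det\bigl(f_j(u_a)\bigr)_{0\le a,j\le r}
=\prod_{i=1}^r(-y_{N-1+i})^{-i}\prod_{a<a'}(u_a-u_{a'}).
\]
This gives \eqref{F}.
\end{proof}

For $a\ne p$ put $\gamma'_a=\gamma_a+rm_a$. Then $u_a=y_{\gamma'_a}$ and
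$\gamma'_a\le N-1+r$. Two data are \emph{equivalent} if they have the same $p$,
$m_p$ and $\gamma$, and the same multiset $\Gamma=\{\gamma'_a\}$.

\begin{lem}\label{cancel}
An equivalence class contains at most one good datum. The sum of
$F(\m,\gamma)$ over the class is the term of that datum, and is zero if there is
none. The term of a good datum is not zero.
\end{lem}

\begin{proof}
The progression $I_a$ runs from $\alpha_a=\gamma_a+r(m_p+\delta(a<p))$ to
$\gamma'_a$. If $\Gamma$ has a repeated element, then no datum in the class is
good, and all terms vanish because two of the $u_a$ coincide.

Suppose that the elements of $\Gamma$ are distinct. Since $\deg u_p=0$, all the
$u_a$ are distinct, and no term vanishes. The data in the class correspond to
the bijections $a\mapsto\gamma'_a$ onto $\Gamma$ such that
$\gamma'_a\equiv\gamma_a\bmod r$ and $\gamma'_a\ge\alpha_a$.

We claim that $F$ depends on this bijection only through its sign. The
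quantities $t_a$, $u_p$ and $e_p$ are fixed. Put
$\psi(\rho+nr)=Q^{n(n-1)/2}y_\rho^n$ for $0\le\rho<r$. For $a\ne p$ we have
\begin{gather*}
Q^{m_a(m_a-1)/2}t_a^{m_a}=\psi(\gamma'_a)/\psi(\gamma_a),\\
\sideset{}{'}\prod_{a\le i\le e_a}\Bigl(1-\frac{t_a}{y_i}\Bigr)
=\prod_{i=a}^{\gamma_a-1}\Bigl(1-\frac{y_{\gamma_a}}{y_i}\Bigr)
\prod_{i=\gamma'_a+1}^{N-1+r}\Bigl(1-\frac{y_{\gamma'_a}}{y_i}\Bigr).
\end{gather*}
So $G$ and the denominator of \eqref{F} are unchanged, while the Vandermonde
product alternates. This proves the claim.

The sum over the class is therefore a common factor times a product of
determinants, one for each residue modulo $r$. Within a residue, list the
$\alpha_a$ as $\alpha^1\le\dots\le\alpha^n$ and the elements of $\Gamma$ as
$\gamma^1<\dots<\gamma^n$. The determinant is
$\det\bigl(\delta(\alpha^i\le\gamma^j)\bigr)$. Each row consists of zeros followed
by ones. So the determinant vanishes unless the rows are distinct and non-zero,
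that is, unless
\begin{equation}\label{chain}
\alpha^1\le\gamma^1<\alpha^2\le\gamma^2<\dots<\alpha^n\le\gamma^n.
\end{equation}
If \eqref{chain} holds, the matrix is unitriangular and the only permitted
matching is $\alpha^i\mapsto\gamma^i$. Finally, a matching gives disjoint
progressions exactly when \eqref{chain} holds and the matching is this one.
\end{proof}

Formula \eqref{raw} and Lemmas \ref{vdm}, \ref{cancel} prove part (i) of Theorem
\ref{main}.

\subsection{Separation of the extremal configurations}\label{s43}
For an extremal system, the exponents $\eta_0,\dots,\eta_{N-2},\nu$ are affine
functions of $\bb$. We call the vector of their linear parts the
\emph{profile}. For an extremal configuration we define the profile in the same
way from $ZX^s$. It consists of the forms
\[
s_i-k\lfloor i/r\rfloor\quad(0\le i\le N-2),\qquad s_{N-1}.
\]
The group $\mathfrak S$ acts on profiles.

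Insert \eqref{AB} into the left side of \eqref{master}. Every term on either
side is then a rational function independent of $\bb$, multiplied by an
exponential function of $\bb$ given by a permuted profile. Different profiles
give different characters of the semigroup of vectors $\bb$, and different
characters are linearly independent. Hence \eqref{master} stays true when both
sides are restricted to the profiles in one $\mathfrak S$-orbit $\mathcal O$. All
denominators are regular, so we may apply \eqref{sp}. We obtain
\begin{equation}\label{orbit}
\sum_{x:\ \text{profile in }\mathcal O}\Phi(x)
=\sum_{(\m,\pi,\gamma):\ \text{profile in }\mathcal O}F(\m,\pi,\gamma).
\end{equation}
By \eqref{mono}, the forms of each color in the profile of $x$ are weakly
decreasing. They are therefore determined by their multiset, and the left side
of \eqref{orbit} has at most one term. The right side is described by the next
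lemma.

\begin{lem}\label{prof}
The profiles of two triples lie in the same orbit if and only if the
corresponding data are equivalent.
\end{lem}

\begin{proof}
The forms $b_0,\dots,b_r$ are distinct modulo $\Z k$. The last entry of the
profile is $b_p+km_p$, and it determines $p$ and $m_p$. For $a\ne p$, the entries
congruent to $b_a$ come from the steps of path $a$ before its descent. These
steps have height $\beta_a$ and leave the columns $a,\dots,\gamma_a-1$. So they
determine $\gamma_a$ and are determined by it.

Translate each path $a$ by $m_aT$. The remaining steps then lie at height $\nu$.
They leave the columns in the intervals
\begin{equation}\label{int}
[p+rm_p,\ N-1+\pi(p)),\qquad[\gamma'_a,\ N-1+\pi(a))\quad(a\ne p).
\end{equation}
Such a step leaving the column $\rho+nr$ has color $\rho$ and gives the form
$b_p+k(m_p-n)$. Thus this part of the orbit carries the same information as the
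multiset of columns. The multiplicity of the column $i$ is
\begin{equation}\label{mult}
\delta(p+rm_p\le i)+\#\{a\ne p;\ \gamma'_a\le i\}-\#\{0\le j\le r;\ N-1+j\le i\}.
\end{equation}
Given $p$ and $m_p$, this function of $i$ determines $\Gamma$ and is determined
by it.
\end{proof}

By Lemmas \ref{vdm}, \ref{cancel} and \ref{prof}, the right side of \eqref{orbit}
is $F(\m,\gamma)\ne0$ if $\mathcal O$ comes from a good datum $(\m,\gamma)$, and is
zero otherwise. In the first case the left side cannot be empty, and its only
term defines $x(\m,\gamma)$. This proves part (ii).

Explicitly, $x(\m,\gamma)$ has $s_{N-1}=b_p+km_p$. Its forms
$s_\rho,\ s_{\rho+r}-k,\ s_{\rho+2r}-2k,\dots$ with indices at most $N-2$ are the
forms of color $\rho$ listed in the last proof, arranged in decreasing order.

\section{The surviving terms}\label{s5}

\subsection{The number of terms}
We prove part (iii). By Lemmas \ref{vdm} and \ref{cancel}, every good datum
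extends to a triple. This gives the upper bound.

For the lower bound we may assume $N\ge4rl$. For $1\le a\le r$ choose integers
\[
\frac Nl\le m_a\le\frac Nl+\frac N{4rl},\qquad 0\le j_a\le\frac N{4rl},
\]
and put $\gamma_a=a+rj_a$ and $m_0=N-1-\sum_{a\ge1}m_a$. Then $m_0<N/l$, so $p=0$.
Also $\gamma_a+rm_a\le r+N-N/(2l)\le N-1+r$, so we have a datum. It is good because
the $\gamma_a$ are distinct modulo $r$. There are at least
$\lfloor N/(4rl)\rfloor^{2r}$ such data.

The term of any datum depends on $\bb$ through the character
$R^{b_r}\prod_a(y_a/t_a)^{b_a}$. This character determines $t_0,\dots,t_{r-1}$,
hence $t_r$, and hence $R$, $p$ and $\gamma$. For the data just chosen, $t_0$ is a
power of $Q$, and $t_1,\dots,t_r$ are multiplicatively independent modulo $Q$. So
$R$ determines $\m$, and no other datum has the same character. By linear
independence, each of these characters must occur in any formula for
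$\chi^{(N)}_\bb$. The proof of Theorem \ref{main} is complete.

\subsection{Good monomials and the limit $N\to\infty$}
Following \cite{FJLMM}, call $M=C_0\cdots C_{N-1}$ \emph{good} if $C_i=A$ implies
$C_{i+r}=A$ whenever $i+r\le N-1$. Call a good datum \emph{stable} if
$\Gamma=\{N,\dots,N-1+r\}$.

\begin{prop}
The terms of the stable data are exactly the terms $Mv_{\rm ini}$ of the good
monomials of degree $N$. For every other good datum, $x=x(\m,\gamma)$ satisfies
$x_{N-r}+\dots+x_{N-1}=k$.
\end{prop}

\begin{proof}
If a good datum is not stable, then some $\gamma'_a\le N-1$. By \eqref{pend} and
\eqref{mult}, the column $N-1$ occurs in \eqref{int}. Hence some $i\le N-2$ with
$i\equiv N-1\bmod r$ has
$s_i-k\lfloor i/r\rfloor=s_{N-1}-k\lfloor(N-1)/r\rfloor$. By \eqref{mono} we may take
$i=N-1-r$. This is the second assertion.

Let $M$ be good. Then no index has two children, so $-l,\dots,N-1$ split into $l$
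chains starting at $-l,\dots,-1$. On the chain starting at $a-l$ we have
$s_i\equiv b_a$ modulo $\Z k$, and $rs_i-ki$ drops by $k$ at every step. It follows
that
\begin{equation}\label{star}
s_{i+r}\ne s_i+k\qquad(-l\le i\le N-1-r)
\end{equation}
as linear forms. So $s_{i-1}\ne s_{i-l}+k$ for $0\le i\le N-1$, and $M$ is the only
monomial which gives $x(M)$. Thus $\Phi(x(M))=Mv_{\rm ini}\ne0$, and $x(M)$ comes
from a good datum. This datum is stable, by \eqref{star} and the first
paragraph.

Conversely, for a stable datum \eqref{mult} shows that the columns in
\eqref{int} are $p+rm_p,\dots,N-2$, each taken once. So the forms
$s_i-k\lfloor i/r\rfloor$, $0\le i\le N-1$, of any one color are distinct, and
\eqref{star} holds for $i\ge0$. If $C_i=A$ and $C_{i+r}=B$, then
$s_{i+r}=s_{i-1}+k=s_i+k$. Hence any monomial which gives $x(\m,\gamma)$ is good.
\end{proof}

In the two-variable case, $\Phi(x)$ is $y^x$ times a power series in $q,z$. For
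$N\ge r$ we conclude that
\[
\chi^{(N)}_\bb\equiv\sum_{M\ \rm good}Mv_{\rm ini}\pmod{q^{k(N-r)}}.
\]
If $C_i=B$ with $i\ge r$, then $x_{i-r}+\dots+x_i=k$, so the term of $M$ is
divisible by $q^{k(i-r)}$. For $k\ge1$ we may therefore let $N\to\infty$ term by
term. For a stable datum, $\{n_a\}=\{0,\dots,r-1\}$, and \eqref{shape} reduces to
\[
\frac{\pm q^\alpha z^\beta}{(q^gz)_{N-g}\prod_a(q)_{g_a}}.
\]
In the limit we recover the main theorem of \cite{FJLMM}.

\subsection{Necessity of the condition on the weights}
Contributions make sense for any non-zero complex numbers $y_0,\dots,y_{N-1}$ at
which the regular factors are finite. The relation $y_{i+r}=Qy_i$ is forced by
the simplest cancellations.

\begin{prop}
For $0\le i\le N-1-l$, the contribution of $x(B^iAB^rA^{N-l-i})$ vanishes if and
only if $y_{i+r}/y_i=y_{i+r+1}/y_{i+1}$.
\end{prop}

\begin{proof}
Extend $\bb$ by $b_{j+l}=b_j+k$. The configuration has $s_i=b_{i-1}$, $s_j=b_j$ for
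the other $j\le i+r$, and $s_j=b_{i+r}$ for $j\ge i+r$. The equality
$s_{j-1}=s_{j-l}+k$ holds only for $j=i+l$. So exactly two monomials give this
configuration, and they differ only in the letter $C_{i+l}$.

Put $\xi=X_i$, $\xi'=X_{i+r}$ and $W=X_{i+l}\cdots X_{N-1}$. The two terms in
\eqref{AB} have the same factors except at $i$, $i+r$ and $i+l$. Those factors
give
\begin{multline*}
\frac1{(1-\xi)(1-(\xi'W)^{-1})(1-W)}+\frac1{(1-\xi W)(1-\xi'^{-1})(1-W^{-1})}\\
=\frac{\xi'W(\xi'-\xi)}{(1-\xi)(1-\xi')(1-\xi W)(1-\xi'W)}.
\end{multline*}
This vanishes exactly when $y_i/y_{i+1}=y_{i+r}/y_{i+r+1}$.
\end{proof}

\section{Boundary conditions at both ends}\label{s6}

Let $N\ge r$ and $0=d_0\le d_1\le\dots\le d_r\le k$. Denote by
$\chi^{(N)}_{\bb,\dd}$ the sum of $y^x$ over the configurations with
\begin{equation}\label{dcond}
x_{N-l+j}+\dots+x_{N-1}\le k-d_j\qquad(1\le j\le r).
\end{equation}
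This is \eqref{right} with $\ep_j=d_j+j$, and we now use these values. For a
triple $(\m,\pi,\gamma)$ as in Section \ref{s41}, consider the non-empty segments
\[
J_a=\{\gamma_a\}\times[\beta_a-D_a+D_p,\ \beta_a-\delta(a<p)]\qquad(a\ne p).
\]
The triple is \emph{good} if they are pairwise disjoint on the cylinder.

We call $(\bb,\dd)$ \emph{generic} if the $l^2$ numbers $b_a-d_j$ are distinct
modulo $k$. The real generic vectors form finitely many open convex cones, which
we call \emph{chambers}. A vertex of the polytope \eqref{conf}, \eqref{dcond} is
\emph{simple} if exactly $N$ of the inequalities are equalities there.

We use Brion's theorem \cite{Br}. It states that the generating function of the
integer points of a lattice polytope is the sum, over the vertices, of the
rational generating functions of the tangent cones. The function of a cone can
be written with denominator $\prod_v(1-X^v)$, where $v$ runs over its primitive
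edge vectors. In the coordinates $s_i$, each of our inequalities bounds a
coordinate or a difference of two coordinates. So the vertices are integral,
each $\pm v$ is a vector of zeros and ones, and the denominators are regular. The
\emph{contribution} of a vertex is the value of its term under \eqref{sp}.

\begin{thm}\label{two}
{\rm(i)} For all $\bb$ and $\dd$,
\[
\chi^{(N)}_{\bb,\dd}=\sum_{(\m,\pi,\gamma)\ \rm good}F(\m,\pi,\gamma).
\]
The sum has at most $l!\,N^{2r}$ terms.

{\rm(ii)} If $(\bb,\dd)$ is generic, the contribution of a vertex is non-zero if
and only if the vertex is simple.
\end{thm}

\begin{proof}
(i) For $j=\pi(a)$ and $a\ne p$, write $\gamma''_j=\gamma_a+rm_a$. Call two triples
equivalent if they have the same $p$, $\pi(p)$, $m_p$, $\gamma$ and $\gamma''$. The
triples in a class correspond to the matchings $a\mapsto j$ such that
$\gamma''_j\equiv\gamma_a\bmod r$ and $D_a-D_p\ge\delta(a<p)$. As in Lemma
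\ref{cancel}, the term \eqref{Fpi} depends on the matching only through its sign.
Indeed, $u_a=y_{\gamma''_j}$, and the factors with $i>\gamma_a$ in the denominator
give $\prod_{i=\gamma''_j+1}^{N-1+j}(1-y_{\gamma''_j}/y_i)$.

The top of $J_a$ depends only on $a$. Its bottom is $(\gamma''_j,D_p+\ep_j)$ modulo
$T$, and depends only on $j$. A matching is permitted when each bottom lies in
the same column of the cylinder as its top, and not above it. So each column of
the cylinder gives a determinant of zeros and ones, as in Lemma \ref{cancel}. The
sum over a class is the term of its unique good triple, or zero if there is
none. Now use \eqref{raw}.

(ii) Put $s_{N-1+j}=s_{N-1}+d_j$. Then \eqref{dcond} reads $s_i\le s_{i-l}+k$ for
$N\le i\le N-1+r$. At a vertex, $s_{N-1}$ is a form $b_a-d_j$ modulo $\Z k$, and
every $s_i$ is a form $b_{a'}$ or $s_{N-1}+d_{j'}$ modulo $\Z k$. The difference of
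two such forms is identically zero or has constant sign on each chamber. So in a
chamber the vertices are given by fixed linear forms in $(\bb,\dd)$, and their
tangent cones change only by translation.

The sets of triples and of good triples are defined by finitely many
comparisons of the same differences with constants. They are therefore constant
on a suitable translate of the chamber inside itself. Characters remain linearly
independent on such a translate. The argument of Section \ref{s43}, with Brion's
theorem in place of \eqref{AB}, gives \eqref{orbit} again, with at most one term on
the left.

Modulo $\Z k$, the profile of a triple now takes its values among $2l-1$ distinct
forms, which we call levels:
\[
b_a\quad(0\le a\le r),\qquad b_p-d_{\pi(p)}+d_j\quad(j\ne\pi(p)).
\]
The last entry $b_p+km_p-d_{\pi(p)}$ determines $p$, $\pi(p)$ and $m_p$. The steps on
each level form one horizontal segment. For the levels other than $b_p$, the
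lengths are $\gamma_a-a$ and $N-1+j-\gamma''_j$. Thus orbits correspond to
equivalence classes, and the vertices with non-zero contribution correspond to
good triples.

Take such a vertex. The indices $-l,\dots,-1$ and $N-1,\dots,N-1+r$ prolong the
segments by one step, before the points $S_a$ and after the points $E_j$. So the
$N-1+2l$ indices $-l,\dots,N-1+r$ are distributed over $2l-1$ levels, and on each
level the forms $rs_i-ki$ are distinct. An equality $s_i=s_{i-1}$ or
$s_i=s_{i-l}+k$ joins two indices on one level whose forms $rs_i-ki$ differ by $k$.
There are therefore at most $(N-1+2l)-(2l-1)=N$ equalities, and the vertex is
simple.

Conversely, at a simple vertex the $N$ equalities form a unimodular system. The
contribution is then a monomial times a product of regular factors, and is not
zero.
\end{proof}

The configurations which survive in Theorem \ref{main} can now be described
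without reference to data. The generic vectors for which $d_r$ is smaller than
each of $b_0,b_1-b_0,\dots,b_r-b_{r-1}$ lie in one chamber $\mathcal C_0$.

\begin{cor}
An extremal configuration $x$ has $\Phi(x)\ne0$ if and only if it is obtained by
setting $\dd=0$ in a simple vertex belonging to the chamber $\mathcal C_0$.
\end{cor}

\begin{proof}
Take such a vector $(\bb,\dd)$ and multiply it by a large integer. The triples are
then the same as for $\ep=0$. The bottoms of the $J_a$ differ from their positions
for $\ep=0$ by at most $\ep_r$. This is less than the distance from any bottom to
any top in the same column, so disjointness is not affected.

For $\ep=0$, the set $I_a$ consists of the $i$ such that $(i,D_p)$ lies on $J_a$
modulo $T$. Every bottom is a point of this form, so the $J_a$ are disjoint exactly
when the $I_a$ are. Hence $(\m,\pi,\gamma)$ is good if and only if $(\m,\gamma)$ is
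good, and every good datum arises in this way. Setting $\dd=0$ in the profile of
the corresponding simple vertex gives the profile of $x(\m,\gamma)$.
\end{proof}

\begin{thebibliography}{FJLMM2}

\bibitem[Br]{Br} M. Brion, Points entiers dans les poly\`edres convexes,
Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 653--663.

\bibitem[FJLMM1]{FJLMM} B. Feigin, M. Jimbo, S. Loktev, T. Miwa and E. Mukhin,
Bosonic formulas for $(k,l)$-admissible partitions, Ramanujan J. 7 (2003),
485--517; arXiv:math/0107054.

\bibitem[FJLMM2]{Add} B. Feigin, M. Jimbo, S. Loktev, T. Miwa and E. Mukhin,
Addendum to `Bosonic formulas for $(k,l)$-admissible partitions',
Ramanujan J. 7 (2003), 519--530; arXiv:math/0112104.

\bibitem[FL]{FL} B. Feigin and S. Loktev, On finitization of the Gordon
identities, arXiv:math/0006221.

\bibitem[FM]{FM} B. Feigin and I. Makhlin, A combinatorial formula for affine
Hall--Littlewood functions via a weighted Brion theorem, Selecta Math. 22 (2016),
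1703--1747.

\bibitem[GK]{GK} I. M. Gessel and C. Krattenthaler, Cylindric partitions,
Trans. Amer. Math. Soc. 349 (1997), 429--479.

\bibitem[Ma]{Ma} I. Makhlin, Characters of the Feigin--Stoyanovsky subspaces and
Brion's theorem, Funct. Anal. Appl. 49 (2015), 15--24; arXiv:1402.5506.

\bibitem[Pr]{Pr} M. Primc, Vertex operator construction of standard modules for
$A_n^{(1)}$, Pacific J. Math. 162 (1994), 143--187.

\bibitem[W]{W} S. O. Warnaar, The Andrews--Gordon identities and $q$-multinomial
coefficients, Comm. Math. Phys. 184 (1997), 203--232.

\end{thebibliography}

\end{document}
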